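\documentclass[a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand\Prob{\mathbb P}
\newcommand\Exp{\mathbb E}
\newcommand\Real{\mathbb R}
\newcommand\Norm[1]{\lVert#1\rVert}
\newcommand\Case{\smallbreak\noindent$\blacktriangleright$\ }

\title{Bernoulli factories with a modulus of smoothness:\\
H\"older, Zygmund, Gevrey\dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bernoulli factory tosses a coin of unknown bias $x$ a random number
$N$ of times and returns a coin of bias $f(x)$. Holtz, Nazarov and
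Peres proved that, for non-integer $\alpha$, a function
$f:[0,1]\to(0,1)$ has a factory with
$\Prob_x(N>n)=O(\Delta_n(x)^\alpha)$ exactly when it is of class
$C^\alpha$, where $\Delta_n(x)=\max(\sqrt{x(1-x)/n},1/n)$. They
conjectured that the Zygmund class plays this role when $\alpha$ is an
integer.

We prove this conjecture by means of an estimate valid for all
continuous functions: for each $r$, some factory has its tail bounded by
the $r$-th modulus of smoothness of $f$ at the scale $\Delta_n(x)$. The
construction uses finite differences with respect to the sample size in
place of derivatives of $f$. We also show that $n$ tosses suffice to
reach, up to an absolute constant, the error of the best polynomial
approximation of degree $\sqrt n$. Finally, we characterize the
functions which have a factory with a uniform polynomial or stretched
exponential tail.
\end{abstract}

\section*{Introduction}

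Von Neumann~\cite{vN} showed how to obtain a fair coin from a coin of
unknown bias $x$. Keane and O'Brien~\cite{KO} asked which other biases
$f(x)$ can be obtained exactly, and it follows from their answer that
every continuous $f:[0,1]\to(0,1)$ can. An algorithm which does this is
called a \emph{Bernoulli factory} for $f$. Its cost is the random number
$N$ of tosses it uses, and Nacu and Peres~\cite{NP} discovered that this
cost is governed by the regularity of $f$. The tail $\Prob_x(N>n)$ can
be made $O(n^{-1/2})$ when $f$ is Lipschitz and $O(n^{-1})$ when $f$ is
$C^2$. It can be made exponentially small precisely when $f$ is real
analytic.

Here is an example which falls between these cases. Let
\[
  f(x)=\tfrac12+\bigl(x-\tfrac12\bigr)^2\log\bigl|x-\tfrac12\bigr|.
\]
The second derivative of $f$ is unbounded, so the $C^2$ theorem does
not apply. Yet the logarithm disappears from third differences: those
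of step $h$ are $O(h^2)$, as they are for a $C^2$ function. Whether $f$
can be simulated with a tail $O(1/n)$ depends on which of these two
observations is the relevant one.

\paragraph*{Rates of simulation.}
After $n$ tosses, the bias is known up to an error of order
\[
  \Delta_n(x)=\max\Bigl(\sqrt{x(1-x)/n},\ 1/n\Bigr).
\]
One says that $f$ is \emph{simulated at rate} $\Delta_n^\alpha$ if it
has a factory such that $\Prob_x(N>n)\leq C\Delta_n(x)^\alpha$ for all
$x\in[0,1]$ and $n\geq1$. Holtz, Nazarov and Peres~\cite{HNP} proved
that, for $\alpha>0$ not an integer, this happens if and only if
$f\in C^\alpha[0,1]$. For integer $\alpha$ they obtained a necessary
condition: $f$ must lie in the \emph{Zygmund class} of order $\alpha$.
This means that $f\in C^{\alpha-1}[0,1]$ and
\[
  \bigl|f^{(\alpha-1)}(x+h)-2f^{(\alpha-1)}(x)+f^{(\alpha-1)}(x-h)\bigr|
  \leq Ch
  \qquad(0\leq x-h\leq x+h\leq1).
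\]
They conjectured that the condition is also sufficient. The example
above is in the Zygmund class of order $2$.

\paragraph*{Contribution of the paper.}
We prove this conjecture. It comes out of a statement in which no
exponent appears. Let $\omega_r(f,\cdot)$ be the $r$-th modulus of
smoothness of $f$. We show in Theorem~\ref{thm:direct} that every
continuous $f:[0,1]\to(0,1)$ has a factory such that
\begin{equation}\label{eq:main}
  \Prob_x(N>n)\leq C_r\,\omega_r\bigl(f,\Delta_n(x)\bigr)
\end{equation}
for all $x\in[0,1]$ and all $n$ beyond a threshold independent of $x$.
The constant $C_r$ depends only on $r$. With a converse inequality, this
determines the functions simulated at rate $\omega(\Delta_n)$ for a
large class of functions $\omega$ (Theorem~\ref{thm:char}).

We then consider bounds which do not depend on $x$. Let $E_m(f)$ be the
error of the best uniform approximation of $f$ by polynomials of degree
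at most $m$. We show in Theorem~\ref{thm:uniform} that some factory
satisfies $\Prob_x(N>n)\leq400\,E_{\lfloor\sqrt n\rfloor}(f)$ for all
$x$ and all large $n$. Three of the resulting equivalences are listed
below, for a continuous $f:[0,1]\to(0,1)$.
\begin{enumerate}
\item For an integer $\alpha\geq1$, $f$ is simulated at rate
  $\Delta_n^\alpha$ iff it is in the Zygmund class of order $\alpha$.
\item For any $\alpha>0$, $f$ has a factory with
  $\sup_x\Prob_x(N>n)=O(n^{-\alpha/2})$ iff $E_m(f)=O(m^{-\alpha})$.
\item For $0<\beta\leq1$, $f$ has a factory with
  $\sup_x\Prob_x(N>n)=O(e^{-cn^\beta})$ for some $c>0$ iff
  $E_m(f)=O(e^{-c'm^{2\beta/(1+\beta)}})$ for some $c'>0$.
\end{enumerate}
The third one connects the polynomial rates of~\cite{HNP} to the
exponential rate of~\cite{NP}, which is the case $\beta=1$.

\paragraph*{Perspectives.}
All our target functions stay away from $0$ and $1$. When $f$ reaches
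one of these values at an endpoint, smoothness alone cannot determine
the cost, and we do not treat that case. It would also be natural to
look for the analogue of~\eqref{eq:main} for a die. The local scale then
depends on the direction near a face of the simplex, so that an
anisotropic modulus should be needed.

\paragraph*{Contents.}
Section~\ref{sec:example} works out the example above at a single point
and shows how a difference in the sample size removes the logarithm.
Section~\ref{sec:prelim} collects the estimates and classical results
that we use. In Section~\ref{sec:envelopes} we describe factories by
means of envelopes, in a form which allows infinite sums.
Section~\ref{sec:onescale} contains the main construction, an envelope
for a function which varies at one given scale. Summing over scales
gives~\eqref{eq:main} and the conjecture in Section~\ref{sec:pointwise}.
Uniform rates are the subject of Section~\ref{sec:uniform}.

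\paragraph*{Comparison with the work of Holtz, Nazarov and Peres.}
The construction of~\cite{HNP} relies on operators of
Lorentz~\cite{Lor}, which correct a Bernstein polynomial with terms
involving the derivatives of $f$ up to order $\lfloor\alpha\rfloor$. In
the Zygmund class the last of these derivatives need not exist. Our
operators only involve values of $f$, so that one operator handles
smooth and rough functions together. We keep from~\cite{NP,HNP} the
principle of enclosing approximations between margins which absorb their
later changes. Our margins saturate where the sample is too small to
resolve the function, and this is what allows arbitrary moduli, however
slowly they decay. The converse inequality of Section~\ref{sec:converse}
is due to~\cite{HNP} for power moduli. We follow their strategy and give
the proof for general moduli.

\paragraph*{Related work.}
The description of factories by polynomial envelopes is due to Nacu and
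Peres~\cite{NP}. The algorithm that we attach to an envelope is that of
\L atuszy\'nski, Kosmidis, Papaspiliopoulos and Roberts~\cite{LKPR}.
Linear combinations of Bernstein polynomials go back to
Butzer~\cite{But}. In statistics they are the generalized
jackknife~\cite{SGO}, whose bias Jiao and Han~\cite{JH} estimated by
moduli of smoothness. Their use in factories is discussed in Occil's
notes~\cite{Occ}. A bias estimate is not sufficient for a factory, since
one must control each Bernstein coefficient.

Lemma~\ref{lem:coeff} is close to a bound of Vinayak, Kong, Valiant and
Kakade~\cite{VKVK} on the Bernstein coefficients of Chebyshev
polynomials. Their bound has a prefactor polynomial in $n$, which we
need to avoid. Lastly, $\Delta_{m^2}(x)$ is the scale in the pointwise
approximation theorems of Timan, Dzyadyk and Brudnyi
(see~\cite[Ch.~8]{DL}). Thus~\eqref{eq:main} is their estimate, with the
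degree replaced by the square root of the number of tosses.

\tableofcontents

\section{Differences in the sample size}\label{sec:example}

We begin with the smallest instance of the operators used in the paper.
Let $S_m$ be the number of heads in $m$ tosses. The obvious estimate of
$g(x)$ is $g(S_m/m)$, whose expectation is the Bernstein polynomial
$B_mg(x)$. For $g(x)=x^2$ one has
\[
  B_mg(x)=x^2+\frac{x(1-x)}m .
\]
The bias can be removed by subtracting a multiple of $g''$. Since it is
linear in $1/m$, it can also be removed by comparing two sample sizes:
for even $n$, the operator $2B_n-B_{n/2}$ fixes all quadratic
polynomials. The second method makes sense when $g''$ does not exist.

\begin{proposition}
  Let $g(x)=(x-\frac12)^2\log|x-\frac12|$, with $g(\frac12)=0$. As $n$
  tends to infinity through even values,
  \[
    B_ng(\tfrac12)=-\frac{\log n}{8n}+O\Bigl(\frac1n\Bigr)
    \qquad\text{and}\qquad
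    (2B_n-B_{n/2})g(\tfrac12)=O\Bigl(\frac1n\Bigr).
  \]
\end{proposition}
\begin{proof}
  Toss a fair coin and put $V=\sqrt m\,(S_m/m-\frac12)$. Then
  $g(S_m/m)=(V^2\log|V|-\frac12V^2\log m)/m$. We have
  $\Exp V^2=\frac14$, $\Exp V^4\leq1$ and $|v^2\log|v||\leq1+v^4$, which
  gives the first formula. Apply it with $m=n$ and $m=n/2$. In
  $2B_n-B_{n/2}$ the two logarithmic terms add up to $-(\log2)/(4n)$.
\end{proof}

This only concerns the bias at one point. To obtain a factory we shall
need such estimates for every possible outcome of the tosses, and we
shall have to arrange the approximations in a monotone way.

\section{Preliminaries}\label{sec:prelim}

This section gathers elementary estimates and the classical theorems
that we quote. It can be consulted when they are needed.

\subsection{Notations}

Under $\Prob_x$, for $x\in[0,1]$, the variables $\xi_1,\xi_2,\dots$ are
independent with $\Prob_x(\xi_i=1)=x=1-\Prob_x(\xi_i=0)$, and $U$ is an
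independent uniform variable on $[0,1]$. We put
$S_n=\xi_1+\dots+\xi_n$. For a function of $\xi_1,\dots,\xi_n$, the
expression $\Exp[\,\cdot\mid S_n=k]$ denotes its average over the
sequences with sum $k$, which does not involve $x$. We use $\Norm\cdot$
for the supremum norm. The Bernstein polynomials are
$B_mg(x)=\Exp_xg(S_m/m)$, and they converge uniformly to $g$ when $g$ is
continuous.

\begin{definition}
  A \emph{factory} for $f:[0,1]\to[0,1]$ consists of a stopping time $N$
  for the filtration $\sigma(U,\xi_1,\dots,\xi_n)$ and of an output
  $Y\in\{0,1\}$ determined at time $N$, such that $\Prob_x(N<\infty)=1$
  and $\Prob_x(Y=1)=f(x)$ for all $x\in[0,1]$. It is \emph{bitwise} if
  it has read only the first $n$ binary digits of $U$ at time $n$.
\end{definition}

Bitwise factories are the algorithms of~\cite{HNP}, which toss the given
coin and a fair coin $N$ times each. All our characterizations hold for
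both notions.

\subsection{Bernstein coefficients}

A polynomial $P$ of degree at most $n$ can be written in exactly one way
as
\[
  P(x)=\Exp_x\,a(S_n)=\sum_{k=0}^na(k)\binom nkx^k(1-x)^{n-k}.
\]
We write $a=[P]_n$. If $n\leq n'$, the tower property and uniqueness
give
\begin{equation}\label{eq:elevation}
  [P]_{n'}(k)=\Exp\bigl[\,[P]_n(S_n)\bigm|S_{n'}=k\bigr].
\end{equation}
In particular $[B_mg]_n(k)=\Exp[g(S_m/m)\mid S_n=k]$ for $m\leq n$.

For polynomials of degree at most $n$, we write $P\preceq_nQ$ when
$[P]_n\leq[Q]_n$. This implies $P\leq Q$ on $[0,1]$, and
$P\preceq_{n'}Q$ for all $n'\geq n$. The $k$-th coefficient of $x^d$ in
degree $n$ is $k(k-1)\cdots(k-d+1)/\bigl(n(n-1)\cdots(n-d+1)\bigr)$.
Hence, for each fixed polynomial $P$,
\begin{equation}\label{eq:polya}
  \max_k\bigl|[P]_n(k)-P(k/n)\bigr|\longrightarrow0\qquad(n\to\infty).
\end{equation}

\begin{lemma}\label{lem:complex}
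  Let $0\preceq_nF$ and $z\in\mathbb C$. Put $\sigma=|z|+|1-z|$. Then
  $|F(z)|\leq\sigma^nF(|z|/\sigma)$.
\end{lemma}
\begin{proof}
  Take absolute values term by term in the Bernstein expansion of
  $F(z)$.
\end{proof}

\subsection{The local scale}

The definition of $\Delta_n$ shows that, for $1\leq n\leq n'$,
\begin{equation}\label{eq:scaling}
  (n/n')\,\Delta_n\leq\Delta_{n'}\leq(n/n')^{1/2}\Delta_n .
\end{equation}
Moreover $\Delta_1=1$ and $1/n\leq\Delta_n\leq n^{-1/2}$.

\begin{lemma}\label{lem:tempered}
  Let $y,z\in[0,1]$ and $D=|z-y|/\Delta_n(y)$. Then
  $(1+D)^{-1}\leq\Delta_n(z)/\Delta_n(y)\leq1+D$.
\end{lemma}
\begin{proof}
  The function $x(1-x)$ is $1$-Lipschitz, so
  $|\Delta_n(z)^2-\Delta_n(y)^2|\leq|z-y|/n$. Using
  $1/n\leq\Delta_n(y)$, we get $\Delta_n(z)^2\leq(1+D)\Delta_n(y)^2$.
  Using $1/n\leq\Delta_n(z)$, we see that
  $\rho=\Delta_n(y)/\Delta_n(z)$ satisfies $\rho^2\leq1+D\rho$. Hence
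  $\rho\leq1+D$.
\end{proof}

\begin{lemma}\label{lem:moments}
  Let $s,m\geq1$ be integers, $A_s=2e^2s!$ and $Z=S_m/m$. Let
  $\mathsf E$ be either $\Exp_y$, or $\Exp[\,\cdot\mid S_n=k]$ with
  $n\geq m$ and $y=k/n$. Then
  \[
    \mathsf E|Z-y|^s\leq A_s\Delta_m(y)^s
    \qquad\text{and}\qquad
    \mathsf E\Bigl(\frac{\Delta_m(Z)}{\Delta_m(y)}\Bigr)^{\pm s}\leq A_s .
  \]
\end{lemma}
\begin{proof}
  Put $\delta=\Delta_m(y)$ and $D=|Z-y|/\delta$. By
  Lemma~\ref{lem:tempered} it suffices to prove that
  $\mathsf E(1+D)^s\leq A_s$. The quantity $(1+D)^s$ is a convex function
  of $S_m$. The expectation of a convex function of the sum is at most as
  large for sampling without replacement as for sampling with
  replacement~\cite[Thm.~4]{Hoe}. So we may assume $\mathsf E=\Exp_y$.

  Let $\lambda=1/(m\delta)\leq1$. From $e^v\leq1+v+v^2$ for $|v|\leq1$,
  we get
  \[
    \Exp_ye^{\pm(Z-y)/\delta}\leq\bigl(1+\lambda^2y(1-y)\bigr)^m
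    \leq\exp\frac{y(1-y)}{m\delta^2}\leq e .
  \]
  Thus $\Exp_ye^D\leq2e$, and we conclude with
  $(1+D)^s\leq s!\,e^{1+D}$.
\end{proof}

\subsection{Moduli of smoothness}\label{sec:moduli}

For $f$ continuous on $[0,1]$ and $r\geq1$, put
\[
  \nabla_h^rf(x)=\sum_{i=0}^r(-1)^{r-i}\binom rif(x+ih),
  \qquad
  \omega_r(f,t)=\sup_{\substack{0<h\leq t\\0\leq x\leq1-rh}}
  |\nabla_h^rf(x)| .
\]
This is a nondecreasing function of $t$ which tends to $0$ with $t$. It
satisfies $\omega_{r+1}\leq2\omega_r$ and
$\omega_r(f,\lambda t)\leq\lceil\lambda\rceil^r\omega_r(f,t)$. We write
$g\in W^s$ when $g^{(s-1)}$ exists and is Lipschitz on $[0,1]$, and we
then denote its Lipschitz constant by $\Norm{g^{(s)}}$.

The following classical results can be found in~\cite[Ch.~2, 4, 6
and~7]{DL}. The constants depend only on $r$.
\begin{itemize}
\item \textbf{(Whitney)} There is a polynomial $p$ of degree less than
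  $r$ with $\Norm{f-p}\leq C\omega_r(f,1)$.
\item \textbf{(Johnen)} For $0<t\leq1$ there is $g\in W^r$ with
  $\Norm{f-g}+t^r\Norm{g^{(r)}}\leq C\omega_r(f,t)$.
\item \textbf{(Zygmund)} Let $0<\alpha<r$. The condition
  $\omega_r(f,t)=O(t^\alpha)$ is equivalent to $f\in C^\alpha[0,1]$ if
  $\alpha$ is not an integer. It is equivalent to membership in the
  Zygmund class of order $\alpha$ if $\alpha$ is an integer.
\item \textbf{(Jackson)} If $G(\theta)=f\bigl(\frac{1+\cos\theta}2\bigr)$
  is of class $C^r$, then $E_m(f)\leq Cm^{-r}\Norm{G^{(r)}}$ for
  $m\geq1$.
\item \textbf{(Bernstein)} Let $P$ have degree at most $m$, let
  $z\in\mathbb C$, and define $\tau\geq0$ by $\cosh\tau=|z|+|1-z|$. Then
  $|P(z)|\leq e^{m\tau}\Norm P$, the norm being taken on $[0,1]$.
\end{itemize}

\section{Envelopes}\label{sec:envelopes}

We define envelopes for real-valued functions of any sign, so that they
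can be added freely. The range of the function matters only at the end,
when an envelope is turned into an algorithm.

\begin{definition}
  An \emph{envelope} of $g:[0,1]\to\Real$ is a sequence
  $(l_n,h_n)_{n\geq0}$ of pairs of polynomials, with $l_n$ and $h_n$ of
  degree at most $n$, such that
  \begin{enumerate}
  \item \textbf{(E-nest)}
    $l_n\preceq_{n+1}l_{n+1}\preceq_{n+1}h_{n+1}\preceq_{n+1}h_n$ for
    all $n$;
  \item \textbf{(E-lim)} $l_n$ and $h_n$ converge uniformly to $g$.
  \end{enumerate}
  Its \emph{gap} is the sequence $\gamma_n=h_n-l_n$. Its \emph{size} is
  $\max(|l_0|,|h_0|)$.
\end{definition}

By (E-nest) and~\eqref{eq:elevation}, all the coefficients $[l_n]_n(k)$
and $[h_n]_n(k)$ lie between the constants $l_0$ and $h_0$. Multiplying
an envelope of $g$ by $c>0$ gives an envelope of $cg$.

\begin{remark}\label{rem:sparse}
  It is enough to define $l_n,h_n$ along a sequence $0=n_0<n_1<\cdots$
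  and to check (E-nest) between consecutive terms, for the order
  $\preceq_{n_{j+1}}$. One then repeats $(l_{n_j},h_{n_j})$ for
  $n_j\leq n<n_{j+1}$.
\end{remark}

\begin{lemma}\label{lem:polynomial}
  Let $P$ be a polynomial of degree at most $n^*$ with
  $|[P]_{n^*}|\leq\varepsilon$. Then $P$ has an envelope of size at most
  $\varepsilon$, whose gap is $2\varepsilon$ for $n<n^*$ and $0$ for
  $n\geq n^*$.
\end{lemma}
\begin{proof}
  Take $(-\varepsilon,\varepsilon)$ for $n<n^*$ and $(P,P)$ afterwards.
\end{proof}

\begin{lemma}\label{lem:sum}
  Let $g_0,g_1,\dots$ have envelopes whose sizes are summable. Then the
  termwise sum of these envelopes is an envelope of $\sum_jg_j$, and its
  gap is the sum of the gaps.
\end{lemma}
\begin{proof}
  For each $n$, the series of Bernstein coefficients converge absolutely
  because they are dominated by the sizes. The inequalities (E-nest) pass
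  to the sum. The distance from $g_j$ to any term of its envelope is at
  most twice the size, so (E-lim) follows by dominated convergence.
\end{proof}

The next result is a version of those of~\cite{NP,LKPR}. We prove it in
the form that we need.

\begin{proposition}\label{prop:factory}
  Let $f:[0,1]\to(0,1)$ have an envelope with gap $\gamma_n$. There are
  an integer $n_0$ and a factory for $f$ such that
  $\Prob_x(N>n)=\gamma_n(x)$ for all $x$ and all $n\geq n_0$. There is
  also a bitwise factory with $\Prob_x(N>n)\leq\gamma_n(x)+2^{1-n}$ for
  all $x$ and all $n\geq n_0$.
\end{proposition}
\begin{proof}
  \Case We first bring the coefficients into $[0,1]$. The function $f$ is
  continuous by (E-lim), so there is $m$ with $0<l_m\leq h_m<1$ on
  $[0,1]$. By~\eqref{eq:polya} there is $n_0>m$ with
  $0\preceq_{n_0}l_m$ and $h_m\preceq_{n_0}1$. By (E-nest), the same
  inequalities hold for $l_{n_0}$ and $h_{n_0}$. We may therefore replace
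  $(l_n,h_n)$ by $(0,1)$ for $n<n_0$.

  \Case We construct nested intervals $[L_n,H_n]$, depending on
  $\xi_1,\dots,\xi_n$, such that
  \[
    \Exp[L_n\mid S_n=k]=[l_n]_n(k),\qquad\Exp[H_n\mid S_n=k]=[h_n]_n(k).
  \]
  Start with $[L_0,H_0]=[0,1]$. Let $a\leq a'\leq b'\leq b$ be the values
  at $S_{n+1}$ of the coefficients of $l_n$, $l_{n+1}$, $h_{n+1}$, $h_n$
  in degree $n+1$. Put
  \[
    L_{n+1}=L_n+\frac{a'-a}{b-a}(H_n-L_n),\qquad
    H_{n+1}=H_n-\frac{b-b'}{b-a}(H_n-L_n),
  \]
  where both fractions are $0$ if $a=b$. The new interval is contained in
  the old one. By~\eqref{eq:elevation}, the averages of $L_n$ and $H_n$
  given $S_{n+1}$ are $a$ and $b$. So those of $L_{n+1}$ and $H_{n+1}$
  are $a'$ and $b'$, as required.

  \Case The factory stops as soon as $U<L_n$, with output $1$, or
  $U>H_n$, with output $0$. Then
  $\Prob_x(N>n)=\Exp_x(H_n-L_n)=\gamma_n(x)$ and
  $\Prob_x(Y=1)=\lim l_n(x)=f(x)$. The bitwise factory stops as soon as
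  one of these two inequalities holds on the whole dyadic interval given
  by the first $n$ digits of $U$. It returns the same output. If it has
  not stopped at time $n$, then $U\in[L_n-2^{-n},H_n+2^{-n}]$.
\end{proof}

\section{Envelopes at one scale}\label{sec:onescale}

\begin{convention}
  In this section the integer $s\geq1$ is fixed, $A=A_s$ is the constant
  of Lemma~\ref{lem:moments}, and the constants $C,C_1,C_2,K,L$ depend
  only on $s$.
\end{convention}

\subsection{The extrapolation operators}

We generalize the operator of Section~\ref{sec:example} by taking a
difference of order $s$ in the reciprocal of the sample size.

\begin{definition}
  For $n$ a positive multiple of $s!$, put
  \[
    Q_ng=\sum_{i=1}^s(-1)^{i-1}\binom siB_{n/i}\,g .
  \]
\end{definition}

The weights have sum $1$, and their absolute values have sum less than
$2^s$. Hence $|[Q_ng]_n|\leq2^s\Norm g$, and $Q_ng\to g$ uniformly for
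continuous $g$.

\begin{lemma}\label{lem:reproduce}
  If $p$ is a polynomial of degree less than $s$, then $Q_np=p$.
\end{lemma}
\begin{proof}
  Let $p(x)=x^d$ with $d<s$. Expand $S_m^d$ in falling factorials, and
  use
  \[
    \Exp_xS_m(S_m-1)\cdots(S_m-j+1)=m(m-1)\cdots(m-j+1)\,x^j .
  \]
  This shows that, for fixed $x$, $B_mp(x)$ is a polynomial in $1/m$ of
  degree at most $d$, with constant term $p(x)$. So $B_{n/i}p(x)=q(i)$
  for a polynomial $q$ of degree less than $s$ with $q(0)=p(x)$. The
  identity $\sum_{i=0}^s(-1)^i\binom siq(i)=0$ is the claim.
\end{proof}

\begin{lemma}\label{lem:increment}
  Let $n\leq n'$ be positive multiples of $s!$, and let $g\in W^s$. For
  $0\leq k\leq n'$,
  \[
    \bigl|[Q_ng-Q_{n'}g]_{n'}(k)\bigr|
    \leq C_1\Norm{g^{(s)}}\,\Delta_n(k/n')^s .
  \]
\end{lemma}
\begin{proof}
  Put $y=k/n'$ and let $p$ be the Taylor polynomial of $g$ of degree
  $s-1$ at $y$. By Lemma~\ref{lem:reproduce}, replacing $g$ by $g-p$ does
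  not change $Q_ng-Q_{n'}g$. The coefficient to be estimated is then a
  linear combination of the numbers
  \[
    \Exp\bigl[(g-p)(S_m/m)\bigm|S_{n'}=k\bigr],\qquad n/s\leq m\leq n',
  \]
  with weights of total absolute value at most $2^{s+1}$. We have
  $|(g-p)(z)|\leq\Norm{g^{(s)}}\,|z-y|^s$. By Lemma~\ref{lem:moments},
  each of these numbers is at most $A\Norm{g^{(s)}}\Delta_m(y)^s$ in
  absolute value. Finally $\Delta_m\leq s\Delta_n$
  by~\eqref{eq:scaling}.
\end{proof}

\subsection{Saturating margins}

Suppose that $g$ varies at scale $t$. The estimate $[Q_ng]_n(k)$ is
useful only when $\Delta_n(k/n)\leq t$. As $n$ grows, this condition is
met first near the endpoints and only later in the middle of the
interval. We discard the estimate where the condition fails, and we use
a margin which stays bounded there.

\begin{proposition}\label{prop:onescale}
  Let $0<t\leq1$, and let $g\in W^s$ satisfy $\Norm g\leq1$ and
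  $\Norm{g^{(s)}}\leq t^{-s}$. Then $g$ has an envelope of size at most
  $C$ whose gap satisfies
  \[
    \gamma_n(x)\leq C\min\bigl(1,(\Delta_n(x)/t)^s\bigr)
    \qquad(n\geq1,\ 0\leq x\leq1).
  \]
\end{proposition}
\begin{proof}
  Choose an integer $L\geq2$ with $L^{s/2}\geq2A$, and put
  $n_j=s!\,L^{j-1}$ for $j\geq1$. For $n$ one of the $n_j$ and
  $0\leq k\leq n$, define
  \[
    w_n(k)=\Bigl(\frac t{\Delta_n(k/n)}\Bigr)^s,\qquad
    u_n(k)=\begin{cases}
      [Q_ng]_n(k)&\text{if }w_n(k)\geq1,\\
      0&\text{otherwise,}
    \end{cases}\qquad
    c_n(k)=\frac1{1+w_n(k)} .
  \]
  We compare these quantities at $n$ and at $n'=Ln$. Fix
  $0\leq k\leq n'$, and put
  \[
    \mathsf E=\Exp[\,\cdot\mid S_{n'}=k],\qquad
    w=\bigl(t/\Delta_n(k/n')\bigr)^s,\qquad W=w_n(S_n).
  \]
  Lemma~\ref{lem:moments} and~\eqref{eq:scaling} give
  \begin{equation}\label{eq:weights}
    \mathsf EW\leq Aw,\qquad\mathsf E(1/W)\leq A/w,\qquad
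    2Aw\leq w_{n'}(k)\leq L^sw .
  \end{equation}

  \Case \emph{The margin decreases.} The function $v\mapsto1/(1+v)$ is
  convex and decreasing. By Jensen's inequality and~\eqref{eq:weights},
  \begin{equation}\label{eq:margin}
    \mathsf Ec_n(S_n)-c_{n'}(k)
    \geq\frac1{1+Aw}-\frac1{1+2Aw}
    =\frac{Aw}{(1+Aw)(1+2Aw)}
    \geq\frac{\min(w,1/w)}{6A}.
  \end{equation}
  The last step holds because the denominator is at most
  $6A^2\max(1,w)^2$.

  \Case \emph{The estimate changes by a comparable amount.} By definition
  $|u_n|\leq2^sw_n$, and likewise at $n'$. Hence
  \[
    |\mathsf Eu_n(S_n)-u_{n'}(k)|\leq2^s(A+L^s)\,w .
  \]
  We also have $|u_n-[Q_ng]_n|\leq2^s/w_n$, and likewise at $n'$. Together
  with~\eqref{eq:elevation} and Lemma~\ref{lem:increment}, this gives
  \[
    |\mathsf Eu_n(S_n)-u_{n'}(k)|
    \leq\bigl|[Q_ng-Q_{n'}g]_{n'}(k)\bigr|
    +2^s\,\mathsf E\frac1W+\frac{2^s}{w_{n'}(k)}
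    \leq\frac{C_1+2^sA+2^s}w .
  \]
  The two bounds combine into
  \begin{equation}\label{eq:change}
    |\mathsf Eu_n(S_n)-u_{n'}(k)|\leq C_2\min(w,1/w).
  \end{equation}

  \Case \emph{The envelope.} Put $K=6AC_2$. For $n=n_j$, define $l_n$ and
  $h_n$ by
  \[
    [l_n]_n=u_n-Kc_n,\qquad[h_n]_n=u_n+Kc_n .
  \]
  Put also $h_0=-l_0=2^s+K$. By \eqref{eq:elevation}, \eqref{eq:margin}
  and~\eqref{eq:change}, condition (E-nest) holds between $n_j$ and
  $n_{j+1}$. It holds between $0$ and $n_1$ because $|u_{n_1}|\leq2^s$
  and $0\leq c_{n_1}\leq1$. We complete the sequence as in
  Remark~\ref{rem:sparse}.

  For $n=n_j$, the bound $c_n\leq\min(1,1/w_n)$ and
  Lemma~\ref{lem:moments} give
  \[
    \gamma_n(x)=2K\,\Exp_xc_n(S_n)
    \leq2K\min\bigl(1,A(\Delta_n(x)/t)^s\bigr).
  \]
  For $n_j\leq n<n_{j+1}$ we have $\Delta_{n_j}\leq L\Delta_n$, and for
  $1\leq n<n_1$ we have $\Delta_n/t\geq1/s!$. This proves the bound on
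  the gap for all $n\geq1$. Lastly, when $n=n_j\geq t^{-2}$, we have
  $w_n\geq1$ everywhere, so that $(l_n+h_n)/2=Q_ng$. Since $Q_ng\to g$
  and $\gamma_n\to0$ uniformly, (E-lim) holds.
\end{proof}

\section{Pointwise rates}\label{sec:pointwise}

\subsection{From a modulus to a factory}

We now cut an arbitrary continuous function into pieces to which
Proposition~\ref{prop:onescale} applies. The scales are chosen so that
the amplitudes of the pieces decrease geometrically.

\begin{theorem}\label{thm:direct}
  For each $r\geq1$ there is a constant $C_r$ with the following
  property. For every continuous $f:[0,1]\to(0,1)$ there are an integer
  $n_0$ and a factory for $f$ such that
  \[
    \Prob_x(N>n)\leq C_r\,\omega_r\bigl(f,\Delta_n(x)\bigr)
    \qquad(n\geq n_0,\ 0\leq x\leq1).
  \]
  The same holds for a bitwise factory if $2^{1-n}$ is added to the
  right-hand side.
\end{theorem}
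\begin{proof}
  Write $\omega=\omega_r(f,\cdot)$ and $s=r+1$. By
  Proposition~\ref{prop:factory}, it suffices to find an envelope of $f$
  with $\gamma_n\leq C_r\,\omega(\Delta_n)$ for $n\geq r$. Let $p$ be
  given by (Whitney). By Lemma~\ref{lem:polynomial}, $p$ has an envelope
  whose gap vanishes for $n\geq r$. It remains to treat $f^*=f-p$, which
  has the same $r$-th modulus as $f$. If $\omega(1)=0$ then $f^*=0$.
  Otherwise $\omega(t)>0$ for all $t>0$, which we now assume.

  \Case \emph{The scales.} Let $t_0=1$. Let $t_{j+1}$ be the largest
  number of the form $2^{-i}$ with $\omega(t_{j+1})\leq\omega(t_j)/2$.
  Then $t_{j+1}\leq t_j/2$ and $\omega(2t_{j+1})>\omega(t_j)/2$, so
  \[
    2\,\omega(t_{j+1})\leq\omega(t_j)\leq2^{r+1}\omega(t_{j+1}).
  \]

  \Case \emph{The pieces.} Apply (Johnen) at order $s$, and use
  $\omega_s(f^*,\cdot)\leq2\omega$. We get $g_j\in W^s$ with
  \[
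    \Norm{f^*-g_j}+t_j^s\Norm{g_j^{(s)}}\leq C\omega(t_j).
  \]
  Put $f_0=g_0$ and $f_j=g_j-g_{j-1}$ for $j\geq1$. Then
  $f^*=\sum_jf_j$ uniformly. There is a constant $M$, depending only on
  $r$, such that for all $j\geq0$
  \[
    \Norm{f_j}\leq M\omega(t_j),\qquad
    \Norm{f_j^{(s)}}\leq M\omega(t_j)\,t_j^{-s}.
  \]
  For $j=0$ this uses $\Norm{f^*}\leq C\omega(1)$. For $j\geq1$ it uses
  $t_j\leq t_{j-1}$ and $\omega(t_{j-1})\leq2^{r+1}\omega(t_j)$.

  \Case \emph{The sum.} Apply Proposition~\ref{prop:onescale} to
  $f_j/(M\omega(t_j))$ with $t=t_j$, and multiply back by $M\omega(t_j)$.
  The sizes of the resulting envelopes are summable. By
  Lemma~\ref{lem:sum}, $f^*$ has an envelope with
  \[
    \gamma_n(x)\leq CM\sum_{j\geq0}\omega(t_j)
    \min\bigl(1,(\delta/t_j)^{r+1}\bigr),\qquad\delta=\Delta_n(x).
  \]
  The terms with $t_j\leq\delta$ decrease geometrically, and their sum is
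  at most $2\omega(\delta)$. For $t_j>\delta$ we have
  $\omega(t_j)\leq(2t_j/\delta)^r\omega(\delta)$. The sum of these terms
  is therefore at most
  \[
    2^r\omega(\delta)\sum_{t_j>\delta}\delta/t_j\leq2^{r+1}\omega(\delta).
    \qedhere
  \]
\end{proof}

\subsection{From a factory to a modulus}\label{sec:converse}

Given a factory for $f$, put $P_n(x)=\Prob_x(N\leq n,\,Y=1)$. An event
determined by $U,\xi_1,\dots,\xi_n$ has a probability which is a
polynomial in $x$ with nonnegative Bernstein coefficients in degree $n$.
Therefore the polynomials $F_j=P_{2^j}-P_{2^{j-1}}$, for $j\geq1$,
satisfy
\begin{equation}\label{eq:series}
  0\preceq_{2^j}F_j,\qquad
  F_j(x)\leq\Prob_x(N>2^{j-1}),\qquad
  0\leq f(x)-P_n(x)\leq\Prob_x(N>n).
\end{equation}
The polynomial $P_1$ is affine with values in $[0,1]$.

\begin{lemma}\label{lem:derivative}
  Let $0\preceq_nF$ with $n\geq1$. Let $x\in[0,1]$ and
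  $\delta=\Delta_n(x)$. Then
  \[
    |F^{(r)}(x)|\leq e^8r!\,\delta^{-r}
    \max\{F(y):y\in[0,1],\ |y-x|\leq9\delta\}.
  \]
\end{lemma}
\begin{proof}
  Let $z\in\mathbb C$ with $|z-x|=\delta$. We claim that
  $|z|-\operatorname{Re}z\leq4/n$. If $x\geq2\delta$, then
  $\operatorname{Re}z\geq x/2$ and
  \[
    |z|-\operatorname{Re}z
    =\frac{(\operatorname{Im}z)^2}{|z|+\operatorname{Re}z}
    \leq\frac{\delta^2}x\leq\frac1n .
  \]
  If $x<2\delta$, the definition of $\delta$ gives $\delta\leq2/n$, and
  $|z|-\operatorname{Re}z\leq2\delta$. This proves the claim.

  The same bound holds for $1-z$, so $\sigma=|z|+|1-z|\leq1+8/n$. The
  point $y=|z|/\sigma$ satisfies $|y-x|\leq(\sigma-1)+\delta\leq9\delta$.
  By Lemma~\ref{lem:complex}, $|F(z)|\leq e^8F(y)$. We conclude by
  Cauchy's estimate.
\end{proof}

\begin{proposition}\label{prop:inverse}
  Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing. Assume that $f$
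  has a factory with $\Prob_x(N>n)\leq\omega(\Delta_n(x))$ for all $x$
  and all $n\geq1$. Then, for $r\geq1$ and $0<t<1$,
  \[
    \omega_r(f,t)\leq C\,t^r
    \Bigl(1+\int_t^\infty\frac{\omega(u)}{u^{r+1}}\,du\Bigr),
  \]
  where $C$ depends only on $r$.
\end{proposition}
\begin{proof}
  By \eqref{eq:series}, \eqref{eq:scaling} and Lemmas~\ref{lem:tempered}
  and~\ref{lem:derivative}, for all $z\in[0,1]$ and $j\geq1$,
  \[
    |F_j^{(r)}(z)|\leq e^8r!\,\Delta_{2^j}(z)^{-r}\,
    \omega\bigl(20\Delta_{2^j}(z)\bigr).
  \]
  Fix $0<h\leq t$ and an interval $I=[x,x+rh]\subseteq[0,1]$. Put
  $\delta_j=\Delta_{2^j}(x)$, so that $\delta_0=1$ and
  $\sqrt2\leq\delta_{j-1}/\delta_j\leq2$. Let $J$ be the least index with
  $\delta_J\leq t$. Then $\delta_j>t/2$ for $j\leq J$. By
  Lemma~\ref{lem:tempered}, for $z\in I$ and $j\leq J$, the ratio
  $\Delta_{2^j}(z)/\delta_j$ lies between $1/K$ and $K$, where $K=1+2r$.

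  Write $f=(f-P_{2^J})+P_1+F_1+\dots+F_J$. We bound the $r$-th difference
  of the first term by $2^r$ times its maximum on $I$. We bound that of
  each other term by $t^r$ times the maximum on $I$ of its $r$-th
  derivative. This gives
  \[
    |\nabla_h^rf(x)|\leq2^r\omega(Kt)
    +t^r\Bigl(1+e^8r!\,K^r\sum_{j=1}^J\delta_j^{-r}\omega(20K\delta_j)\Bigr).
  \]
  Since $\omega$ is nondecreasing, $\delta_j^{-r}\omega(20K\delta_j)$ is
  at most a constant times the integral of $\omega(u)u^{-r-1}$ over
  $(20K\delta_j,\,20K\sqrt2\,\delta_j)$. These intervals are disjoint and
  contained in $(t,\infty)$. For the same reason,
  $\omega(Kt)\leq r(Kt)^r\int_{Kt}^\infty\omega(u)u^{-r-1}du$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:char}
  Let $r\geq1$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing
  with
  \begin{equation}\label{eq:bari}
    t^r\int_t^\infty\frac{\omega(u)}{u^{r+1}}\,du=O(\omega(t))
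    \qquad(0<t\leq1).
  \end{equation}
  For a continuous $f:[0,1]\to(0,1)$, the following are equivalent.
  \begin{enumerate}
  \item $\omega_r(f,t)=O(\omega(t))$ for $0<t\leq1$.
  \item $f$ has a bitwise factory with
    $\Prob_x(N>n)=O(\omega(\Delta_n(x)))$, uniformly in $x\in[0,1]$ and
    $n\geq1$.
  \item $f$ has a factory with the same bound.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Restricting the integral in~\eqref{eq:bari} to $(1,\infty)$ shows that
  $t^r=O(\omega(t))$.

  \Case $1\Rightarrow2$. Apply Theorem~\ref{thm:direct}. The term
  $2^{1-n}$ is $O(n^{-r})$, hence $O(\omega(\Delta_n(x)))$. For $n<n_0$
  we have $\omega(\Delta_n(x))\geq\omega(1/n_0)>0$, so these values of
  $n$ only affect the constant.

  \Case $2\Rightarrow3$ is immediate.

  \Case $3\Rightarrow1$. Apply Proposition~\ref{prop:inverse} to a
  multiple of $\omega$, and use~\eqref{eq:bari}.
\end{proof}

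\begin{theorem}[The conjecture of Holtz, Nazarov and Peres]
  Let $\alpha\geq1$ be an integer. A continuous function
  $f:[0,1]\to(0,1)$ is simulated at rate $\Delta_n^\alpha$ if and only if
  it is in the Zygmund class of order $\alpha$. The factory can be taken
  bitwise.
\end{theorem}
\begin{proof}
  The function $\omega(t)=t^\alpha$ satisfies~\eqref{eq:bari} with
  $r=\alpha+1$. Apply Theorem~\ref{thm:char} and (Zygmund).
\end{proof}

\subsection{Examples}

\paragraph{The case $\omega(t)=t^\alpha$ with $\alpha$ not an integer: H\"older classes.}
Taking $r=\lceil\alpha\rceil$ in Theorem~\ref{thm:char} gives back the
main theorem of~\cite{HNP}.

\paragraph{The case $\omega(t)=t^2$: the rate $1/n$.}
The function of the Introduction has a derivative in the Zygmund class
of order $1$. It can therefore be simulated with
$\Prob_x(N>n)=O(x(1-x)/n+1/n^2)$, just as a $C^2$ function can.

\paragraph{Logarithmic moduli.}
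Let $b>0$, and let $\omega(t)=(\log(e/t))^{-b}$ for $t\leq1$ and
$\omega(t)=1$ for $t>1$. Condition~\eqref{eq:bari} holds with $r=1$, and
$\omega(\Delta_n(x))$ is comparable to $(\log n)^{-b}$ for $n\geq2$. So
$f$ has a factory with a uniform tail $O((\log n)^{-b})$ iff its modulus
of continuity is $O((\log(e/t))^{-b})$. When $b\leq1$, the sum of this
modulus over all dyadic scales diverges. The choice of scales in the
proof of Theorem~\ref{thm:direct} avoids that sum.

\section{Uniform rates}\label{sec:uniform}

We turn to the quantity $T(n)=\sup_x\Prob_x(N>n)$. The margins can now
be constant, and the pieces can be polynomials. Everything rests on a
comparison between degree $m$ in the usual sense and degree $n$ in the
sense of Bernstein coefficients.

\subsection{Degrees and Bernstein coefficients}

\begin{lemma}\label{lem:coeff}
  Let $P$ have degree at most $m$, and let $n\geq\max(2m,1)$. Then
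  $|[P]_n|\leq4e^{2m^2/n}\Norm P$.
\end{lemma}
\begin{proof}
  We may assume $\Norm P=1$. Put $a=[P]_n$. We have $a(0)=P(0)$ and
  $a(n)=P(1)$, so let $0<k<n$. Put $y=k/n$, $\rho=y/(1-y)$ and
  $v=ny(1-y)$. The number $\binom nka(k)$ is the coefficient of $z^k$ in
  the polynomial
  \[
    G(z)=(1+z)^nP\Bigl(\frac z{1+z}\Bigr).
  \]
  Let $z=\rho e^{i\theta}$ with $|\theta|<\pi$, and put
  $u=2\sqrt{y(1-y)}\,|\sin(\theta/2)|<1$. Then
  $|1+z|=(1+\rho)\sqrt{1-u^2}$. For the point $z/(1+z)$, the parameter
  $\tau$ of (Bernstein) is given by $\cosh\tau=(1-u^2)^{-1/2}$. Thus
  $e^\tau=(1+u)/\sqrt{1-u^2}$, and
  \[
    \frac{|G(z)|}{(1+\rho)^n}\leq(1-u^2)^{(n-m)/2}(1+u)^m
    \leq e^{-nu^2/4+mu}\leq e^{2m^2/n}e^{-nu^2/8}.
  \]
  Since $|\sin(\theta/2)|\geq|\theta|/\pi$, we have
  $nu^2/8\geq v\theta^2/(2\pi^2)$. Cauchy's formula now gives
  \[
    |a(k)|\binom nky^k(1-y)^{n-k}
    \leq\frac{e^{2m^2/n}}{2\pi}\int_\Real e^{-v\theta^2/(2\pi^2)}\,d\theta
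    =e^{2m^2/n}\sqrt{\frac\pi{2v}} .
  \]
  The standard bound $\binom nky^k(1-y)^{n-k}\geq(8v)^{-1/2}$
  \cite[Ch.~10, Lemma~7]{MS} yields $|a(k)|\leq2\sqrt\pi\,e^{2m^2/n}$.
\end{proof}

\begin{lemma}\label{lem:compress}
  Let $0\preceq_nF$ with $n\geq1$. For all $m,r\geq1$,
  \[
    E_m(F)\leq C\,(\sqrt n/m)^r\Norm F
    \qquad\text{and}\qquad
    E_m(F)\leq2n\,e^{-m^2/(2n)}\Norm F,
  \]
  where $C$ depends only on $r$.
\end{lemma}
\begin{proof}
  Put $G(\theta)=F(\cos^2(\theta/2))$. If
  $\operatorname{Im}\theta=\tau$, then
  $|\cos^2(\theta/2)|+|\sin^2(\theta/2)|=\cosh\tau$. By
  Lemma~\ref{lem:complex}, $|G(\theta)|\leq e^{n\tau^2/2}\Norm F$.

  Cauchy's estimate on discs of radius $n^{-1/2}$ bounds $G^{(r)}$ on the
  real line by $\sqrt e\,r!\,n^{r/2}\Norm F$. With (Jackson), this gives
  the first inequality. Next, shift the contour by $|j|/n$ in the integral
  defining the $j$-th Fourier coefficient of $G$. This coefficient is at
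  most $e^{-j^2/(2n)}\Norm F$ in absolute value, and it vanishes for
  $|j|>n$. Truncating the Fourier series at $m$ gives the second
  inequality.
\end{proof}

\subsection{Factories and best approximation}

\begin{theorem}\label{thm:uniform}
  Every continuous $f:[0,1]\to(0,1)$ has a factory such that
  $T(n)\leq400\,E_{\lfloor\sqrt n\rfloor}(f)$ for all large $n$. The same
  holds for a bitwise factory if $2^{1-n}$ is added to the right-hand
  side.
\end{theorem}
\begin{proof}
  For $j\geq0$, let $m_j$ be the least $m$ with $E_m(f)\leq2^{-j}$. Let
  $p_j$ be a best approximation of degree at most $m_j$. Then $p_0$ is a
  constant, and $f=p_0+\sum_{j\geq1}R_j$ with $R_j=p_j-p_{j-1}$. The
  polynomial $R_j$ has degree at most $m_j$, and
  $\Norm{R_j}\leq3\cdot2^{-j}$.

  Let $(n_j)$ be positive integers with $n_j\geq2m_j$, and put
  $\varepsilon_j=12\cdot2^{-j}e^{2m_j^2/n_j}$. If the $\varepsilon_j$ are
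  summable, Lemmas~\ref{lem:coeff}, \ref{lem:polynomial}
  and~\ref{lem:sum} give an envelope of $f$ with
  \begin{equation}\label{eq:uniformgap}
    \gamma_n=2\sum_{j\geq1,\ n_j>n}\varepsilon_j .
  \end{equation}
  Take $n_j=\max(m_j,2)^2$, so that $\varepsilon_j\leq12e^22^{-j}$. For
  $n\geq4$, the inequality $n_j>n$ means that
  $m_j>\lfloor\sqrt n\rfloor$, that is,
  $2^{-j}<E_{\lfloor\sqrt n\rfloor}(f)$. Hence
  $\gamma_n\leq48e^2E_{\lfloor\sqrt n\rfloor}(f)$. Since $48e^2<400$, we
  conclude by Proposition~\ref{prop:factory}.
\end{proof}

\begin{theorem}\label{thm:uniformchar}
  Let $f:[0,1]\to(0,1)$ be continuous.
  \begin{enumerate}
  \item For $\alpha>0$, $f$ has a factory with $T(n)=O(n^{-\alpha/2})$
    iff $E_m(f)=O(m^{-\alpha})$.
  \item For $0<\beta\leq1$ and $\kappa=2\beta/(1+\beta)$, $f$ has a
    factory with $T(n)=O(e^{-cn^\beta})$ for some $c>0$ iff
    $E_m(f)=O(e^{-c'm^\kappa})$ for some $c'>0$.
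  \end{enumerate}
  In both cases the factory can be taken bitwise.
\end{theorem}
\begin{proof}
  \Case \emph{Sufficiency.} In the first case this is
  Theorem~\ref{thm:uniform}. In the second case we keep the notations of
  its proof. The hypothesis gives $m_j\leq Mj^{1/\kappa}$ for $j\geq1$,
  for some $M\geq1$. Take $n_j=\lceil8M^2j^{1/\beta}\rceil$. Since
  $1/\beta=2/\kappa-1\geq1/\kappa$, we have $n_j\geq2m_j$ and
  $2m_j^2/n_j\leq j/4$. Hence $\varepsilon_j\leq12e^{-2j/5}$. The indices
  in~\eqref{eq:uniformgap} satisfy $j>(n/(8M^2))^\beta$, so
  $\gamma_n=O(e^{-cn^\beta})$ for some $c>0$. The term $2^{1-n}$ of
  Proposition~\ref{prop:factory} is harmless in both cases.

  \Case \emph{Necessity in the first case.} We use the polynomials
  of~\eqref{eq:series}. Take an integer $r>\alpha$, and let $J$ satisfy
  $2^J\leq m^2<2^{J+1}$. By Lemma~\ref{lem:compress},
  \[
    E_m(f)\leq T(2^J)+\sum_{j=1}^JE_m(F_j)
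    =O\Bigl(m^{-\alpha}+m^{-r}\sum_{j=1}^J2^{j(r-\alpha)/2}\Bigr)
    =O(m^{-\alpha}).
  \]

  \Case \emph{Necessity in the second case.} Now $f=P_1+\sum_jF_j$
  uniformly. By Lemma~\ref{lem:compress}, for $m\geq1$,
  \[
    E_m(f)\leq C\sum_{n=2,4,8,\dots}
    n\exp\Bigl(-\frac{m^2}{2n}-c\,(n/2)^\beta\Bigr).
  \]
  If $n\leq m^{2/(1+\beta)}$ then $m^2/n\geq m^\kappa$, and otherwise
  $n^\beta\geq m^\kappa$. So there is $c'>0$ such that
  $m^2/(2n)+\frac c2(n/2)^\beta\geq c'm^\kappa$ for all $n$. The
  remaining series $\sum n\exp(-\frac c2(n/2)^\beta)$ converges.
\end{proof}

\subsection{Examples}

\paragraph{The case $\beta=1$: analytic functions.}
Here $\kappa=1$. By a classical theorem of Bernstein, geometric decay of
$E_m(f)$ means that $f$ is real analytic on $[0,1]$. We find again the
equivalence of~\cite{NP} between analyticity and exponential tails, for
the whole interval.

\paragraph{The case $\beta<1$: Gevrey functions.}
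Suppose that $\Norm{f^{(k)}}\leq C^{k+1}(k!)^\sigma$ for all $k$, with
$\sigma>1$. It is classical that $E_m(f)=O(e^{-c'm^{1/\sigma}})$ for
some $c'>0$. Hence $f$ has a factory with
$T(n)=O(e^{-cn^{1/(2\sigma-1)}})$.

\paragraph{Approximation without nesting.}
Lorentz~\cite{Lor} stated that approximation by polynomials with
nonnegative Bernstein coefficients already forces the corresponding
smoothness, with no monotonicity in $n$. A counterexample was given
in~\cite{HNP}. For the uniform norm, our two lemmas measure exactly what
is lost when (E-nest) is dropped.

\begin{proposition}
  Let $f:[0,1]\to(0,1)$ be continuous and let $\alpha>0$. The following
  are equivalent.
  \begin{enumerate}
  \item There are polynomials $\phi_n$ with $0\preceq_n\phi_n$ and
    $\Norm{f-\phi_n}=O(n^{-\alpha/2})$.
  \item $E_m(f)=O\bigl((\sqrt{\log m}/m)^\alpha\bigr)$ as $m\to\infty$.
  \end{enumerate}
\end{proposition}
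\begin{proof}
  \Case $1\Rightarrow2$. Take $n=\lfloor m^2/((2\alpha+4)\log m)\rfloor$.
  Lemma~\ref{lem:compress} gives $E_m(\phi_n)=O(m^{-\alpha})$. We
  conclude with $E_m(f)\leq\Norm{f-\phi_n}+E_m(\phi_n)$.

  \Case $2\Rightarrow1$. Let $q_j$ be a best approximation of degree at
  most $2^j$, so that $\Norm{q_j-q_{j-1}}=O(j^{\alpha/2}2^{-j\alpha})$.
  For large $n$, let $J$ be the largest integer with
  $4^J\leq\frac\alpha8n\log n$. Then $n\geq2^{J+1}$ and
  $\Norm{f-q_J}=O(n^{-\alpha/2})$. It remains to check that
  $0\preceq_nq_J$ for large $n$.

  Let $1\leq j\leq J$. The factor $e^{2\cdot4^j/n}$ is at most $e^2$ if
  $4^j\leq n$. Otherwise it is at most $n^{\alpha/4}\leq2^{j\alpha/2}$.
  By Lemma~\ref{lem:coeff},
  $|[q_j-q_{j-1}]_n|\leq Cj^{\alpha/2}2^{-j\alpha/2}$, with $C$
  independent of $n$. Let $\varepsilon=\frac13\min f$. Choose $j_0$ such
  that these bounds have a sum less than $\varepsilon$ over $j>j_0$, and
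  such that $q_{j_0}>2\varepsilon$ on $[0,1]$. By~\eqref{eq:polya},
  $[q_{j_0}]_n>\varepsilon$ for large $n$. Hence $[q_J]_n>0$.
\end{proof}

\section*{Conclusion}

The Zygmund classes were the missing cases in the correspondence between
the smoothness of a function and the polynomial rates at which it can be
simulated. Once derivatives are replaced by differences in the sample
size, integer exponents need no special treatment, and the same
construction applies to every modulus of smoothness.

For polynomial rates, pointwise as well as uniform, a factory which has
used $n$ tosses is as accurate as a polynomial of degree $\sqrt n$. For
faster rates the relevant degree is larger, and it reaches the order of
$n$ for analytic functions. Our constants are not optimized, and the
threshold $n_0$ depends on the function. Obtaining explicit values of
both is the natural next step towards using these factories in practice.

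\end{document}
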